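\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,hyperref}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathop{\mathrm{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Improved Bounds on the Multiparty Communication Complexity\\
of Testing Triangle-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The edges of a graph with $n$ vertices and average degree $d$ are split among $k$
players, who must decide whether the graph is triangle-free or far from it. Fischer,
Gershtein and Oshman solved this problem with $\tO(k(nd)^{1/4}+k^2)$ bits of
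communication. They left open lower bounds for unrestricted interaction, and lower
bounds for testing in graphs of large degree.

We show that the exponent $1/4$ is not optimal:
$\tO(\min\{k^2(nd)^{4/17},k(nd)^{1/4}\})$ bits suffice, with one-sided error and without
knowledge of $d$. We also prove a polynomial lower bound for unrestricted protocols. For
$k\ge3$ and $1\le d\le\sqrt n$, testing requires $\tOm((nd)^{1/6})$ bits, even with
two-sided error. For simultaneous protocols we prove a lower bound of
$\tOm(k(nd)^{1/3})$ in the same range, which shows that their complexity at
$d=\Theta(\sqrt n)$ is $\tilde\Theta(k\sqrt n)$.

\section{Introduction}

A graph with $m$ edges is \emph{$\eps$-far} from triangle-free if at least $\eps m$ edges
must be deleted to destroy all its triangles. Fischer, Gershtein and Oshman~\cite{FGO}
asked how much communication is needed to tell such graphs from triangle-free ones when
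the edges are held by several players.

For two players and constant $\eps$, $O(\log n)$ bits suffice. One player holds two edges
of any given triangle, so it is enough to announce a few random edges. With three
players, each may hold one side of every triangle. The protocol of~\cite{FGO} then uses
the birthday paradox. It finds a vertex of degree $\Delta=O(\sqrt m)$ that lies in many
edge-disjoint triangles, and announces about $\sqrt\Delta$ of its neighbors, two of which
are likely to be adjacent.

Can the players do better than the birthday paradox? We show that the answer depends on
the degrees. For a constant number $k\ge3$ of players, $\tOm(\sqrt\Delta)$ bits are
necessary when $\Delta$ is about $m^{1/3}$. When $\Delta$ is close to $\sqrt m$, which is
the worst case in~\cite{FGO}, a polynomial saving is possible.

\subsection{Related Work}

Besides their interactive protocol, the authors of~\cite{FGO} give simultaneous protocols
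of cost $\tO(k\sqrt n)$ for $d=O(\sqrt n)$ and $\tO(k(nd)^{1/3})$ for $d=\Omega(\sqrt n)$.
For $d=O(1)$ they obtain an $\Omega(\sqrt n)$ one-way lower bound, using a reduction of
Kallaugher and Price~\cite{KP}. For larger $d=O(\sqrt n)$, their lower bounds concern a
different task, that of outputting an edge of a triangle. These bounds are
$\Omega((nd)^{1/3})$ for three simultaneous players, $\Omega(k(nd)^{1/6})$ for $k$
simultaneous players, and $\Omega((nd)^{1/6})$ for three players of whom one only listens.
We know of no later improvement to their interactive upper bound, and of no earlier
polynomial lower bound for testing with unrestricted interaction.

\paragraph{Property testing in other contexts.}
Triangle-freeness has been studied in the query model for general graphs~\cite{AKKR} and,
recently, for distributions on edges~\cite{Fei}. Our protocol solves a query problem in
which the graph is known and a vertex set is hidden. The birthday bound for problems of
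this kind appears in~\cite{FLN}. In streaming, one-pass triangle counting is well
understood~\cite{KP,JK}, and a one-pass quantum lower bound for finding a triangle appears
in~\cite{GLYZ}. Multi-pass lower bounds such as~\cite{BS} come from two-party problems.
They cannot apply to testing, since two-party testing is easy.

\paragraph{Communication complexity.}
The closest work to our simultaneous lower bound is by Kallaugher, Kapralov and
Price~\cite{KKP}. They prove an $\Omega(m/T^{2/3})$ bound for distinguishing $0$ from $T$
triangles in graphs of constant degree. We follow them in labeling the edges and in
combining hypercontractivity with a three-way Cauchy--Schwarz inequality. To handle
interaction we use the density-restoring partitions of G\"o\"os, Pitassi and
Watson~\cite{GPW}; see also~\cite{YZ}. The plan of refining a protocol into pseudorandom
rectangles and then bounding their discrepancy is that of Fei, Minzer and Wang~\cite{FMW}
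for Max-Cut.

\subsection{Our Contributions}

\paragraph{Upper bounds.}
Theorem~\ref{thm:upper} lowers the exponent from $1/4$ to $4/17$, at the price of a factor
$k$. For every $k$ it also removes the additive $k^2$ from the bound of~\cite{FGO}. The
main step lets a player who knows a graph $H$ find an edge inside a large hidden set $X$.
Small non-expanding pieces of $H$ are searched directly. In the rest of $H$, a small sample
of $X$ predicts how many neighbors each vertex has in $X$, and this lets the player halve
the maximum degree. Discarding vertices on the evidence of a small sample is the idea of
the container method~\cite{KW,BlS}. The tradeoff between small non-expanding sets and
large eigenvalues is in the spirit of Arora, Barak and Steurer~\cite{ABS}.

\paragraph{Lower bounds.}
Theorem~\ref{thm:lower} gives lower bounds for testing itself, in both the unrestricted
and the simultaneous model. We start from the random tripartite graph of~\cite{FGO} and
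pass to a lift determined by edge labels, a standard device (see~\cite{AKKR,KP}). The new
difficulty is that the triangles of a random graph overlap, and all of them must disappear
in the lift. We construct labels that achieve this while looking uniform to every two
players.

\section{Preliminaries}

\paragraph{The model.}
Player $j\in[k]$ holds $E_j\subseteq E$. The sets may overlap, and their union is $E$. The
players share randomness and exchange messages with a coordinator, who has no input. In a
\emph{simultaneous} protocol each player sends one message and receives none. A tester
must accept triangle-free graphs and reject $\eps$-far graphs, each with probability at
least $2/3$. Its cost for parameters $n,d$ is the maximum expected communication over
inputs with $n$ vertices and average degree at most $2d$. Our lower bounds need
correctness only at average degree $(1+o(1))d$. Throughout, $\eps$ is a constant, $d\ge1$,
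and $2\le k\le\mathrm{poly}(n)$. The notations $\tO$ and $\tOm$ hide powers of $\log n$.

\paragraph{Graph definitions and notation.}
We write $m=nd/2$, $\Gamma(u)$ for the neighborhood of $u$, and $d^j(u)$ for the degree of
$u$ in $E_j$. To \emph{sample a set at rate $\pi$} is to keep each element independently
with probability $\min\{1,\pi\}$. Logarithms written $\log$ are binary.

\section{Upper Bounds}

Our protocol rejects only when it has found a triangle, so its error is one-sided.

\subsection{Building Blocks}

By~\cite[Section 3.1]{FGO}, each of the following costs $\tO(k)$ bits, even when edges are
duplicated:
\begin{itemize}
\item checking whether a given pair is an edge;
\item drawing a uniformly random edge;
\item approximating $m$, or the degree of a given vertex, within any fixed factor greater
than $1$, with failure probability $n^{-c}$ for any fixed $c$.
\end{itemize}
We take $c$ large enough that failed approximations contribute negligibly to the error and
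to the expected cost, and ignore them from now on.

The players can also sample $\Gamma(u)$ at rate $\pi$. They publicly sample the vertex set
at that rate, and each reports the neighbors of $u$ that it sees in the sample. The
expected cost is $\tO(k(1+\pi\deg(u)))$.

\subsection{Input Analysis}

\begin{definition}[useful vertex]
A non-isolated vertex $u$ is \emph{useful} if $\Gamma(u)$ spans a matching with at least
$\eps\deg(u)/24$ edges and the following property. For each edge $e$ of the matching, each
endpoint $v$ of $e$, and each player $j$ holding $e$, we have $\deg(v)\ge\deg(u)$ and
$d^j(v)\ge\eps\deg(u)/(12k)$.
\end{definition}

\begin{lemma}\label{lem:useful}
Every useful vertex satisfies $\deg(u)^2\le24m/\eps$. If the graph is $\eps$-far from
triangle-free, a random endpoint of a random edge is useful with probability at least
$\eps/12$.
\end{lemma}
\begin{proof}
The matching covers at least $\eps\deg(u)/12$ vertices of degree at least $\deg(u)$. This
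gives the first claim.

For the second, a maximal family of edge-disjoint triangles has at least $\eps m/3$
members. Call an edge \emph{thin} if it has an endpoint $v$ and a holder $j$ with
$d^j(v)<\eps\deg(v)/(12k)$. Summing over $v$ and $j$ shows that at most $\eps m/6$ edges
are thin. So at least $\eps m/6$ triangles of the family have no thin edge.

Assign each of these triangles to one of its vertices of least degree, and let
$t(u)\le\deg(u)/2$ be the number assigned to $u$. Their edges opposite to $u$ form a
matching, so a non-isolated $u$ is useful if $t(u)\ge\eps\deg(u)/24$. The other vertices
receive at most $\eps m/12$ triangles in total. Hence the degrees of the useful vertices
sum to at least $\eps m/6$.
\end{proof}

\subsection{Finding an Edge in a Hidden Set}

Consider an algorithm that knows a graph $H$ on $N$ vertices and has access to a hidden
set $X$ of at most $\Delta$ vertices, where $1\le\Delta\le N$. It may \emph{query} whether
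a vertex lies in $X$ at cost $1$, and may sample $X$ at rate $\pi$ at cost $1+\pi\Delta$.
Put $Q=N/\Delta$. In this subsection $\tO$ hides powers of $\log N$.

\begin{theorem}\label{thm:hidden}
For every $0<\beta\le1$ there is an algorithm of expected cost
$\tO(\beta^{-3}N^{1/3}Q+\beta^{-6}Q^4)$ that finds an edge of $H[X]$ with probability at
least $2/3$ whenever $H[X]$ contains a matching $M$ with at least $\beta\Delta$ edges.
\end{theorem}

We may assume that $N$ is large. Set
\[
\Lambda=1+\lceil\log N\rceil,\qquad
\delta=\frac{\beta}{48\Lambda^2},\qquad
q=\left\lceil\frac{N^{1/3}Q}{\delta^2}+\frac{64\Lambda Q^4}{\delta^5}\right\rceil,\qquad
W=\frac{\delta q^2}{Q}.
\]
The algorithm works in phases. A phase starts with a subgraph of $H$ of maximum degree at
most $D$, where $q\le D\le N$. It either finds an edge inside $X$, or halves the degree
bound while discarding few edges of $M$.

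Below, ``with high probability'' means with probability $1-O(N^{-3})$. We use
$O(N\Lambda)$ such events in all. Each phase begins by drawing fresh \emph{pivots}, a sample
of $X$ at rate $3\ln N/(\delta\Delta)$. Their expected number is $\tO(1/\delta)$. With high
probability they meet any fixed subset of $X$ of size at least $\delta\Delta$.

\begin{definition}[spot]
Let $L\ge1$ be a power of two. A \emph{spot of order $L$} is a pair $(S,T)$ of vertex sets,
not necessarily disjoint, such that $|S|=\lceil q/L\rceil$, $|T|\le W/L^2$, and every
vertex of $S$ has at least $D/L$ neighbors in $T$.
\end{definition}

Since $T$ is nonempty, $L\le\sqrt W\le q$, so there are at most $\Lambda$ orders. As long
as the current graph has a spot, we record one and delete its edges between $S$ and $T$. We
say that the spot \emph{owns} these edges. This needs no access to $X$.

\begin{lemma}\label{lem:spots}
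At expected cost $\tO(q/\delta)$ we can search the recorded spots so that, if they own at
least $2\Lambda\delta\Delta$ edges of $M$, an edge of $H[X]$ is found with high probability.
\end{lemma}
\begin{proof}
Fix an order $L$. A vertex belongs to the set $S$ of at most $L$ spots of this order, since
each of them lowers its degree by at least $D/L$. Hence there are at most $NL^2/q$ such
spots.

Let $h_0=\delta q/(QL)$. To \emph{probe} a spot, query all of $S$ and a subset of $T$
sampled at rate $1/h_0$. The expected cost is at most $3q/L$. If the spot owns $h$ edges of
$M$, then their endpoints in $T$ are distinct. So a probe finds one of them with
probability at least $\frac12\min\{1,h/h_0\}$.

Probe $O(\log N)$ times each spot of order $L$ whose set $S$ contains a pivot. Also probe
$O(L\log N)$ uniformly random spots of order $L$. The expected cost is $\tO(q/\delta)$.

If spots with $h\ge h_0$ own at least $\delta\Delta$ edges of $M$, then with high
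probability a pivot lies in the set $S$ of one of them, and the first search succeeds. If
spots with $h<h_0$ own at least $\delta\Delta$ edges of $M$, then each probe of the second
search succeeds with probability at least
\[
\frac{q}{NL^2}\cdot\frac{\delta\Delta}{2h_0}=\frac1{2L}.
\]
We run both searches for every order. Under the hypothesis, one of the two cases holds for
some order.
\end{proof}

Let $A$ be the adjacency matrix of the remaining graph, which has no spots. Put
$\kappa=D\sqrt{32\Lambda/W}$.

\begin{lemma}\label{lem:expand}
Every vertex set $Y$ satisfies $\|A\one_Y\|_2\le\kappa\max\{|Y|,q\}$.
\end{lemma}
\begin{proof}
Let $y=\max\{|Y|,q\}$. For an integer $c\ge1$, let $T_c$ be the set of vertices with at
least $c$ neighbors in $Y$, and suppose it is nonempty. Since $c|T_c|\le Dy$, there is a
power of two $L\ge2$ with
\[
\frac{2Dy}{c|T_c|}\le L<\frac{4Dy}{c|T_c|}.
\]
The degrees into $T_c$ of the vertices of $Y$ sum to at least $c|T_c|\ge2Dy/L$. Those
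smaller than $D/L$ contribute at most $Dy/L$. So at least $y/L\ge q/L$ vertices of $Y$ have
at least $D/L$ neighbors in $T_c$. As there is no spot, $|T_c|>W/L^2$, and hence
$c^2|T_c|<16D^2y^2/W$. It follows that
\[
\|A\one_Y\|_2^2=\sum_{1\le c\le D}(2c-1)|T_c|\le32(1+\ln D)D^2y^2/W\le\kappa^2y^2.\qedhere
\]
\end{proof}

We next approximate $A$ by a matrix whose action on $\one_X$ can be estimated from a small
sample. Set
\[
\theta=\delta D/Q,\qquad\lambda=\sqrt\delta\,\theta,\qquad b=\kappa^2D/\lambda^2.
\]
Then $N\theta=\delta\Delta D$, and the choice of $q$ gives
\begin{equation}\label{eq:b}
\frac b\theta=\frac{32\Lambda Q^4}{\delta^5q^2}\le\frac1{2q}.
\end{equation}

\begin{lemma}\label{lem:matrix}
There are matrices $B$ and $B'$, depending only on $A$ and the parameters, such that:
\begin{enumerate}
\item the operator norm of $A-B$ is at most $\lambda$;
\item every row of $B-B'$ has $\ell_1$ norm at most $\theta$;
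\item every entry of $B'$ has absolute value at most $b$, and every column of $B'$ has
squared $\ell_2$ norm at most $bD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto the eigenspaces of $A$ whose eigenvalues have
absolute value at least $\lambda$. Then $B=PA$ satisfies the first claim.

Lemma~\ref{lem:expand}, applied to the neighborhood of a vertex $w$, gives
$\|A^2\one_w\|_2\le\kappa D$. Expanding in eigenvectors, we get
\[
\|B\one_w\|_2^2\le\kappa^2D^2/\lambda^2=bD,\qquad\|P\one_w\|_2\le\kappa D/\lambda^2.
\]
By Lemma~\ref{lem:expand} again, every set $Y$ satisfies
\[
\Big|\sum_{v\in Y}B_{wv}\Big|=|\langle P\one_w,A\one_Y\rangle|\le b\max\{|Y|,q\}.
\]
Thus fewer than $q$ entries of row $w$ exceed $b$, and their sum is at most $bq$. The same
holds, in absolute value, for the entries below $-b$. Let $B'$ be $B$ with all these
entries replaced by zero. The third claim is now clear, and the second follows
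from~\eqref{eq:b}.
\end{proof}

Let $f=A\one_X$, so that $f(w)$ is the number of neighbors of $w$ in $X$. Define two error
terms,
\[
\xi=(A-B)\one_X,\qquad g(w)=\frac{3\delta}{b}\sum_{v\in X}(B'_{wv})^2.
\]
Lemma~\ref{lem:matrix} and Cauchy--Schwarz give
\begin{equation}\label{eq:errors}
\|\xi\|_2^2\le\delta\Delta\theta^2,\qquad\|\xi\|_1\le N\theta,\qquad
\sum_wg(w)\le3\delta\Delta D.
\end{equation}
The term $g$ may be concentrated on $X$. It is therefore important that it appears on only
one side of the next estimate.

\begin{lemma}\label{lem:estimate}
At cost $\tO(q)$ we can compute a vector $\hat f$ such that, for each $w$, with high
probability
\[
f(w)-|\xi(w)|-g(w)-2\theta\ \le\ \hat f(w)\ \le\ f(w)+|\xi(w)|+2\theta.
\]
\end{lemma}
\begin{proof}
Let $Z$ be a sample of $X$ at rate $\pi=3b\ln N/(\delta\theta)$. By~\eqref{eq:b} we have
$\pi\le1$ and $\pi\Delta=\tO(NQ^3/(\delta^6q^2))=\tO(q)$. For a fixed $w$, put
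$z_v=\delta B'_{wv}/b\in[-\frac12,\frac12]$ and
\[
\hat f(w)=\frac b{\delta\pi}\,U,\qquad\text{where }U=\sum_{v\in Z}(z_v-z_v^2).
\]
For $|z|\le\frac12$ we have $\exp(z-z^2)\le1+z$ and $\exp(z^2-z)\le1-z+3z^2$. By
independence,
\[
\E\exp(U)\le\exp\Big(\pi\sum_{v\in X}z_v\Big),\qquad
\E\exp(-U)\le\exp\Big(\pi\sum_{v\in X}(3z_v^2-z_v)\Big).
\]
Apply Markov's inequality to both, with deviation $3\ln N$ in the exponent. With
probability at least $1-2N^{-3}$,
\[
(B'\one_X)(w)-g(w)-\theta\le\hat f(w)\le(B'\one_X)(w)+\theta.
\]
Finally, $|(B'\one_X)(w)-f(w)|\le|\xi(w)|+\theta$ by Lemma~\ref{lem:matrix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
Start with the graph $H$ and $D=N$. While $D\ge q$, run the following phase, stopping as
soon as an edge of $H[X]$ is found.
\begin{enumerate}
\item Draw the pivots. Delete the spots and search them as in Lemma~\ref{lem:spots}.
\item For each pivot, sample its remaining neighbors at rate $3\ln N/\theta$ and query them.
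\item Compute $\hat f$, and let $R=\{w:\hat f(w)\le4\theta\}$.
\item Keep an edge only if both its endpoints lie in $R$ and have at most $D/2$ neighbors
in $R$. Replace $D$ by $D/2$.
\end{enumerate}
Step 2 has expected cost $\tO(Q/\delta^2)$, so the phase has expected cost $\tO(q/\delta)$.

Suppose that all the high-probability events hold and that the phase finds no edge. Step 1
then discards at most $2\Lambda\delta\Delta$ edges of $M$. Since Step 2 found nothing, fewer
than $\delta\Delta$ vertices of $X$ have $f(w)>\theta$. By~\eqref{eq:errors}, at most
$\delta\Delta$ vertices have $|\xi(w)|>\theta$. The upper estimate in
Lemma~\ref{lem:estimate} now gives $|X\setminus R|\le2\delta\Delta$. The lower estimate gives
\[
\sum_{v\in X}(A\one_R)(v)=\sum_{w\in R}f(w)\le6N\theta+\|\xi\|_1+\sum_wg(w)\le10\delta\Delta D.
\]
So at most $20\delta\Delta$ vertices of $X$ have more than $D/2$ neighbors in $R$. Since $M$
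is a matching, the phase discards at most $(2\Lambda+22)\delta\Delta\le24\Lambda\delta\Delta$
of its edges.

There are at most $\Lambda$ phases, so at least $\beta\Delta/2$ edges of $M$ survive them
all. The maximum degree is then below $q$. Draw pivots once more and query all their
neighbors. With high probability this finds an edge. The total expected cost is
$\tO(q/\delta)$, as claimed.
\end{proof}

\subsection{Unrestricted Communication}

\begin{theorem}\label{thm:upper}
Triangle-freeness can be tested with one-sided error, and without knowledge of $d$, using
\[
\tO\big(\min\{k^2(nd)^{4/17},\ k(nd)^{1/4}\}\big)
\]
bits. On an $\eps$-far input, the protocol outputs a triangle with probability at least $2/3$.
\end{theorem}
\begin{proof}
The players compute $\hat m\in[m,2m]$ and repeat the following $O(1/\eps)$ times. They pick
a random endpoint $u$ of a random edge and compute $\Delta\in[\deg(u),2\deg(u)]$. If
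$\Delta^2>96\hat m/\eps$, then $u$ is not useful and they skip it. Otherwise they look for
an edge inside $\Gamma(u)$, in one of two ways. By Lemma~\ref{lem:useful}, it suffices to
succeed with probability $2/3$ when $u$ is useful.

\emph{Case $\Delta\le k^2\hat m^{8/17}$.} We use the birthday step of~\cite{FGO}. The
coordinator obtains a sample of $\Gamma(u)$ at rate $10/\sqrt{\eps\Delta}$ and sends it to
everyone. Each player who holds an edge inside the sample reports one. If $u$ is useful,
its matching has at least $\eps\Delta/48$ edges, and all of them are missed with probability
at most $\exp(-2)$. The cost is $\tO(k\sqrt\Delta)$. As $\Delta=O(\sqrt m)$, this is within
both claimed bounds.

\emph{Case $\Delta>k^2\hat m^{8/17}$.} Let $H_j$ be the subgraph of $E_j$ induced by the
vertices with $d^j(v)\ge\eps\Delta/(24k)$. It has at most
$N=\lceil48k\hat m/(\eps\Delta)\rceil$ vertices, and we pad it to exactly $N$ with dummy
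vertices. Note that $N\ge\Delta$. Each player $j$ runs the algorithm of
Theorem~\ref{thm:hidden} on $H_j$, with $X=\Gamma(u)\cap V(H_j)$ and $\beta=\eps/(48k)$. The
coordinator answers its queries and supplies its samples, at $\tO(k)$ bits per unit of cost.

If $u$ is useful, some player $j$ holds at least $\beta\Delta$ edges of its matching. All of
them lie in $H_j$, so this player succeeds with probability at least $2/3$. The
communication is
\[
\tO\big(k^2(k^3N^{4/3}\Delta^{-1}+k^6N^4\Delta^{-4})\big)
=\tO\big(k^{19/3}m^{4/3}\Delta^{-7/3}+k^{12}m^4\Delta^{-8}\big)
\le\tO(k^2m^{4/17}).
\]
This case occurs only if $k^2m^{8/17}=O(\sqrt m)$, and then $k^2m^{4/17}=O(km^{1/4})$.
\end{proof}

\section{Lower Bounds}

This section proves the following theorem. Its auxiliary notation is independent of
Section~3.

\begin{theorem}\label{thm:lower}
There is a constant $\eps_0>0$ with the following property. Let $\eps\le\eps_0$, $k\ge3$
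and $1\le d\le n/\log^3n$, and put $h=\min\{(nd)^{1/3},n/d\}$. Testing triangle-freeness
with two-sided error requires
\begin{enumerate}
\item $\tOm(\sqrt h)$ bits with unrestricted interaction, even if all messages are public;
\item $\tOm(kh)$ bits in the simultaneous model.
\end{enumerate}
\end{theorem}

We define three distributions $\nu,\mu_0,\mu_1$ on labeled graphs shared by three players.
Under $\nu$ the inputs are independent. The distribution $\mu_0$ yields triangle-free
graphs, and $\mu_1$ yields far graphs. We show that a short protocol can distinguish
neither of them from $\nu$. We then pass to $k$ players and to general degrees.

\subsection{Fourier Analysis: Definitions and Basic Properties}

Let $r$ be a power of two. Norms of functions on $\F_r^I$ refer to the uniform measure. A
\emph{density} is a nonnegative function of mean $1$. For $S\subseteq I$, let $f^{=S}$ be
the part of the Fourier expansion of $f$ formed by the additive characters that are
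nontrivial exactly on the coordinates in $S$. These characters take the values $\pm1$.

The general hypercontractivity theorem~\cite[Chapter 10]{OD} says that for every real
function $g$, every $q>2$, and $0\le\rho\le(q-1)^{-1/2}r^{1/q-1/2}$,
\begin{equation}\label{eq:hyper}
\sum_S\rho^{2|S|}\|g^{=S}\|_2^2\le\|g\|_{q/(q-1)}^2.
\end{equation}

\begin{lemma}\label{lem:level}
Let $f$ be a density with $\|f\|_\infty\le2^D$, and let $w(S)=\|f^{=S}\|_2^2$. Then
$\sum_Sw(S)\le2^D$. Moreover, for $A\subseteq I$ and $0\le s\le D$,
\[
\sum_{(e_1,\dots,e_s)}w(A\cup\{e_1,\dots,e_s\})\le r^{|A|}(5rD)^s,
\]
where the sum is over ordered tuples of distinct elements of $I\setminus A$.
\end{lemma}
\begin{proof}
The first claim follows from Parseval's identity. For $S$ disjoint from $A$ we have
$w(A\cup S)=\sum_\chi\|(f\chi)^{=S}\|_2^2$, where $\chi$ ranges over the at most $r^{|A|}$
characters with support $A$. Each $g=f\chi$ has $\|g\|_1=1$ and $\|g\|_\infty\le2^D$. This
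settles $s=0$, and gives $\|g\|_{q/(q-1)}\le2^{D/q}$. For $s\ge1$, apply~\eqref{eq:hyper}
with $q=3D/s$ and $\rho^2=1/(rq)$:
\[
\sum_{|S|=s}\|g^{=S}\|_2^2\le(3rD/s)^s2^{2s/3}\le(5rD/s)^s.
\]
Now multiply by $s!\le s^s$ and sum over $\chi$.
\end{proof}

\subsection{A Labeled Random Graph}

\subsubsection{The input distributions and their properties}

Let $N\to\infty$, and set $\gamma=10^{-6}$, $p=\gamma/\sqrt N$ and
$\ell=\lceil2\log N\rceil$. Let $r$ be the least power of two that is at least $14\ell^2$.
The \emph{base graph} $G$ has parts $V_1,V_2,V_3$ of size $N$. It contains each pair from
different parts independently with probability $p$. Player $i$ owns the pairs that avoid
$V_i$, and $G_i$ denotes its share of $G$.

\begin{definition}[patches and clusters]
Call two edges of a graph \emph{linked} if they lie in a common triangle. A \emph{patch} is
a tripartite graph, with at least one triangle and no isolated vertices, whose edges are
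connected under this relation. The \emph{clusters} of $G$ are its maximal patches.
\end{definition}

Clusters are edge-disjoint, and each triangle of $G$ lies in one of them. For a patch $K$
with $v$ vertices and $e$ edges, put $x=e-2v+3$. Let $K^i$ be its subgraph on the two parts
other than part $i$. Let $v^i$ and $e^i$ count the vertices and edges of $K^i$, and put
$x^i=e^i-v^i+1$. Then $\sum_iv^i=2v$ and $\sum_ix^i=x$.

\begin{lemma}\label{lem:patch}
Each $K^i$ is connected, so $x^i\ge0$. Up to part-preserving isomorphism, there are at most
$3\cdot9^ev^x$ patches with $v$ vertices and $e$ edges.
\end{lemma}
\begin{proof}
Explore $K$ from one edge, processing edges in order of discovery. To process an edge, add
one at a time the triangles through it that still have an undiscovered edge. Each added
triangle has old vertices in at least two parts. So its edge in $K^i$ has an old endpoint,
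and $K^i$ stays connected.

An addition brings either a new vertex and two edges, or no vertex and at least one edge.
There are at most $x$ additions of the second kind. The exploration is determined by three
things: the owner of the first edge; a word of length $2e$, after padding, over the letters
``next edge'', ``new vertex'' and ``old vertex''; and the third vertex of each addition of
the second kind.
\end{proof}

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the graph $G$ has $(3+o(1))\gamma N^{3/2}$ edges, each $G_i$ has
maximum degree at most $2pN$, and each cluster has at most $\ell$ edges. With probability at
least $0.9$, at least $\gamma^3N^{3/2}/2$ clusters are single triangles.
\end{lemma}
\begin{proof}
The first two claims follow from Chernoff bounds. If a cluster has more than $\ell$ edges,
stopping its exploration gives a patch with $e\in\{\ell+1,\ell+2\}$ edges. For either value
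of $e$, the expected number of such patches is at most
\[
\sum_{x\ge0}3\cdot9^e(\ell+2)^xN^{(e+3-x)/2}p^e=O\big((9\gamma)^eN^{3/2}\big)=o(1).
\]
The number of triangles has mean $\gamma^3N^{3/2}$ and variance $O(N^{3/2})$. The expected
number that share an edge with another triangle is at most $3\gamma^5N^{3/2}$. The last
claim follows from the inequalities of Chebyshev and Markov.
\end{proof}

Each edge receives a label $\sigma_e\in\F_r$, known to its owner. A \emph{zero triangle} is
a triangle whose labels sum to zero. For functions of the labels on a patch $K$, let $P_i$
be the operator that averages over the labels on $K^i$.

\begin{lemma}\label{lem:labels}
If a patch $K$ has at most $\ell$ edges, there is a function $\psi:\F_r^{E(K)}\to[-1,1]$
such that $P_i\psi=0$ for $i=1,2,3$, and $\psi=-1$ on every labeling with a zero triangle.
\end{lemma}
\begin{proof}
Let $Z$ be the set of labelings with a zero triangle. There are at most $\ell^2$ triangles,
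and each has one edge in $K^i$. Hence $P_i\one_Z\le\ell^2/r\le1/14$ pointwise.

The operator $P=I-(I-P_1)(I-P_2)(I-P_3)$ is a signed sum of seven nonempty products of the
$P_i$. So $\|Pg\|_\infty\le\frac12\|g\|_\infty$ for every $g$ supported on $Z$. On such
functions the map $g\mapsto\one_Z\cdot(1+Pg)$ is therefore a contraction. Its fixed point
$g$ satisfies $\|g\|_\infty\le2$.

Take $\psi=Pg-g$. On $Z$ it equals $-1$, and elsewhere $|\psi|=|Pg|\le1$. Finally,
$\psi=-(I-P_1)(I-P_2)(I-P_3)g$ and the $P_i$ are commuting projections, so $P_i\psi=0$.
\end{proof}

The base graph has the same law under all three distributions. Under $\nu$ the labels are
independent and uniform. Under $\mu_0$ and $\mu_1$ their density given $G$ is
$\prod_K(1+\psi_K)$, where $K$ ranges over the clusters and:
\begin{itemize}
\item for $\mu_0$, $\psi_K$ is the function of Lemma~\ref{lem:labels} if $K$ has at most
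$\ell$ edges, and is $0$ otherwise;
\item for $\mu_1$, $\psi_K=r\cdot\one[K\text{ is a zero triangle}]-1$ if $K$ is a single
triangle, and is $0$ otherwise.
\end{itemize}
In both cases $P_i\psi_K=0$. In particular, each player's input has the same law under all
three distributions.

For an integer $t\ge1$, the \emph{lifted graph} has vertex set $V(G)\times\F_r\times[t]$. It
joins $(u,a,\cdot)$ to $(v,b,\cdot)$ whenever $uv\in G$ and $a+b=\sigma_{uv}$. Each player
can construct its own share of this graph. A zero triangle lifts to $r$ disjoint copies of
$K_{t,t,t}$, each of which splits into $t^2$ edge-disjoint triangles. Conversely, every
triangle of the lift lies over a zero triangle. Lemma~\ref{lem:typical} thus gives the
following, with $\eps_0=\gamma^2/7$.

\begin{corollary}\label{cor:lift}
The lifted graph has $3Nrt$ vertices and, with probability $1-o(1)$, it has
$(3+o(1))\gamma N^{3/2}rt^2$ edges. Under $\mu_0$ it is triangle-free with probability
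$1-o(1)$. Under $\mu_1$ it is $\eps_0$-far from triangle-free with probability at least
$0.9-o(1)$.
\end{corollary}

\subsubsection{A discrepancy bound}

Fix $\mu\in\{\mu_0,\mu_1\}$. Given $G$ and densities $f_i$ on the labelings of $G_i$, put
\[
\cL=\E_\sigma\Big[f_1f_2f_3\prod_K(1+\psi_K)\Big],
\]
where $\sigma$ is uniform. Given an integer $D$ and a set $F$ of pairs, call
$(G,f_1,f_2,f_3)$ \emph{good} if:
\begin{enumerate}
\item[(a)] for each $i$, $G_i$ has maximum degree at most $2pN$, and $\|f_i\|_\infty\le2^D$;
\item[(b)] each cluster has at most $\ell$ edges, of which at most one lies in $F$.
\end{enumerate}

\begin{lemma}\label{lem:disc}
Let $D\ge\log N$, and let $F$ be a fixed set of at most $D$ pairs. Put $\eta=10prD$ and
$\zeta=\eta^{3/2}+\sqrt r\,|F|\eta$, and suppose that $\ell^2\eta=o(1)$ and $\zeta=o(1)$.
Let $(G_i,f_i)$, $i=1,2,3$, be independent random pairs, with any laws such that
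\begin{equation}\label{eq:spread}
\Pr[S\subseteq G_i]\le(2p)^{|S\setminus F|}\quad
\text{for every set $S$ of pairs owned by player $i$.}
\end{equation}
Then $\E[\one_{\mathrm{good}}\,|\cL-1|]=O(\zeta+2^{-D})$.
\end{lemma}
\begin{proof}
\emph{Expansion.} We have
\[
\cL-1=\sum_{\cK\ne\emptyset}\ \sum_{S_1,S_2,S_3}\
\E_\sigma\Big[\prod_{K\in\cK}\psi_K\prod_if_i^{=S_i}\Big],
\]
where $\cK$ ranges over sets of clusters and $S_i\subseteq G_i$. A term vanishes if some
$S_i$ has an edge outside the clusters of $\cK$. It also vanishes if some $S_i$ misses a
cluster of $\cK$, because $P_i\psi_K=0$.

Every term has absolute value at most $\prod_i\|f_i^{=S_i}\|_2$. For $\mu_0$ this holds
because $|\psi_K|\le1$ and the $f_i$ depend on disjoint variables. For $\mu_1$, a nonzero
$\psi_K$ equals $\sum_{\chi\ne1}\prod_{e\in K}\chi(\sigma_e)$. The term is then
$\sum_\chi\prod_i\hat f_i(\chi)$, where $\chi$ assigns a nontrivial character to each
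triangle of $\cK$, and the bound follows from Cauchy--Schwarz.

\emph{Types.} A \emph{type} is a patch with at most $\ell$ edges, together with a set of
\emph{marked} edges that includes an edge of each player, and at most one distinguished
edge, its \emph{anchor}. We keep one type from each isomorphism class. The marked edges
will represent the sets $S_i$, and the anchor an edge of $F$. Give a type the weight
$\omega=(2\gamma)^{2v-6}\eta^{x/2}$. By Lemma~\ref{lem:patch}, at most $3\cdot36^e\ell^x$
types have given $v$ and $x$. Therefore
\begin{equation}\label{eq:types}
\sum_{\text{types}}24^e\omega\le3\cdot864^3\sum_{v\ge3}(1728\gamma)^{2v-6}
\sum_{x\ge0}(864\ell\sqrt\eta)^x\le c_0:=12\cdot864^3.
\end{equation}

Let $\tau=(\tau_1,\dots,\tau_j)$ be a sequence of types. A \emph{placement} $\phi$ is a
part-preserving map from the vertices of their disjoint union to $V(G)$. Let $\phi_i$ be its
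restriction to the two parts of player $i$, and let $S_i$ be the image of that player's
marked edges. Let $I_i$ indicate that all of the following hold: $(G_i,f_i)$ satisfies~(a);
$\phi_i$ maps the edges of player $i$ to distinct edges of $G_i$; and among these edges,
exactly the anchors are mapped into $F$. Put
\[
\Phi_i(\phi_i)=\E\big[I_i\|f_i^{=S_i}\|_2\big],\qquad
Z(\tau)=\sum_\phi\Phi_1(\phi_1)\Phi_2(\phi_2)\Phi_3(\phi_3).
\]
A set of $j$ clusters has $j!$ orderings. So the expansion and the independence of the three
pairs give
\begin{equation}\label{eq:sum}
\E[\one_{\mathrm{good}}\,|\cL-1|]\le\sum_{j\ge1}\frac1{j!}\sum_{\tau_1,\dots,\tau_j}Z(\tau).
\end{equation}

To bound $Z(\tau)$, first fix the image of each anchor, in at most $|F|$ ways per anchor.
Then sum over the images of the other vertices, using the Cauchy--Schwarz inequality
\[
\sum_{y_1,y_2,y_3}\Phi_1(y_2,y_3)\Phi_2(y_1,y_3)\Phi_3(y_1,y_2)
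\le\prod_i\Big(\sum_{\phi_i}\Phi_i(\phi_i)^2\Big)^{1/2},
\]
where $y_i$ lists the images in $V_i$. If player $i$ has $a_i$ edges that are not anchors,
then Cauchy--Schwarz and~\eqref{eq:spread} give
\begin{equation}\label{eq:player}
\sum_{\phi_i}\Phi_i(\phi_i)^2\le(2p)^{a_i}\,\E\sum_{\phi_i}I_i\|f_i^{=S_i}\|_2^2.
\end{equation}

We bound the inner sum for each fixed $(G_i,f_i)$ satisfying~(a). The share of player $i$ in
a type is connected. Once some of its vertices are placed, we can place the others one at a
time, each along an \emph{extension edge} and in at most $2pN$ ways. Together with its
factor $2p$ in~\eqref{eq:player}, an extension edge contributes $4p^2N=(2\gamma)^2$. Let $M$
be the total number of edges in $\tau$.

\emph{Sequences with $M\le D$.} Sum over the images of the marked edges that are not anchors
using Lemma~\ref{lem:level}, with $A$ the set of images of the player's marked anchors. Place
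all remaining vertices by extension. Then in~\eqref{eq:player}:
\begin{itemize}
\item an anchor contributes at most $r$;
\item any other marked edge contributes $2p\cdot5rD=\eta$;
\item an extension edge contributes $(2\gamma)^2\ge\eta$;
\item every remaining edge contributes $2p\le\eta$.
\end{itemize}
In each type, the player has a marked edge, and hence at most $v^i-2$ extension edges. So
the type contributes at most $(2\gamma)^{2(v^i-2)}\eta^{x^i+1}$, with one factor $\eta$
replaced by $r$ if the player owns its anchor.

Multiply over the players, take the square root, and include the choices of anchors. A type
without an anchor contributes $\eta^{3/2}\omega$, and a type with an anchor contributes
$\sqrt r\,|F|\eta\,\omega$. Thus $Z(\tau)\le\prod_{a\le j}\zeta\omega(\tau_a)$.
By~\eqref{eq:types}, these sequences contribute at most $\exp(c_0\zeta)-1=O(\zeta)$
to~\eqref{eq:sum}.

\emph{Sequences with $M>D$.} We may assume $M\le6pN^2$, since otherwise $Z(\tau)=0$ by~(a).
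Now sum over the set $S_i$ using the first bound of Lemma~\ref{lem:level}, which costs a
factor $2^D$ per player. Given $S_i$, in each type without an anchor, place one marked edge
of the player in at most $M$ ways, and extend. After multiplying over the players and taking
the square root, such a type contributes at most
\[
(2pM)^{3/2}(2\gamma)^{2v-6}(2p)^{x/2}\le8\gamma^2M\omega,
\]
because $(2p)^3M\le48\gamma^4$. In a type with an anchor, the owner has two vertices already
placed and each other player has one. Extending from these, the type contributes at most
\[
|F|(2\gamma)^{2v-4}(2p)^{x/2}\le8\gamma^2M\omega.
\]
Hence $Z(\tau)\le2^{3D/2}M^j\prod_{a\le j}8\gamma^2\omega(\tau_a)$. Also
$M^j/j!\le3^M\le8^{-D}24^M$. By~\eqref{eq:types} and $8\gamma^2c_0\le\frac12$, these
sequences contribute at most
\[
2^{3D/2}8^{-D}\sum_{j\ge1}(8\gamma^2c_0)^j\le2^{-D}.\qedhere
\]
\end{proof}

\paragraph{From discrepancy to transcripts.}
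Consider a deterministic three-player protocol on labeled graphs, with public messages and
at most $C$ bits. The inputs that produce a transcript $\Pi$ form a product set
$R_1\times R_2\times R_3$. Given $G$ and $\Pi$, let $f_i$ be the density of the uniform
distribution on the labelings $\sigma_i$ with $(G_i,\sigma_i)\in R_i$. Then
$\mu(\Pi\mid G)=\cL\cdot\nu(\Pi\mid G)$. Since $G$ has the same law under $\mu$ and $\nu$,
the total variation distance between the two laws of $\Pi$ is at most
\begin{equation}\label{eq:tv}
\E_\nu\max\{1-\cL,0\}\le\Pr_\nu[\text{not good}]+\E_\nu[\one_{\mathrm{good}}\,|\cL-1|].
\end{equation}
Moreover, $\|f_i\|_\infty\le1/\nu(\Pi\mid G)$, and there are at most $2^C$ transcripts. So
\begin{equation}\label{eq:sup}
\Pr_\nu\big[\max_i\|f_i\|_\infty>2^D\big]\le2^{C-D}.
\end{equation}

\subsubsection{Unrestricted Communication}

Conditioning on a transcript can violate~\eqref{eq:spread}. We restore it, as in~\cite{GPW},
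by making the players reveal some of their edges. All probabilities in the next two lemmas
refer to $\nu$.

\begin{lemma}\label{lem:refine}
A $C$-bit protocol can be refined so that, after each bit, the speaker makes an announcement
that reveals some edges. The announcement depends only on the speaker's graph $G_i$ and the
history. If $F$ is the set of edges revealed so far, then~\eqref{eq:spread} holds after each
announcement, conditionally on the history. At the end, $\E|F|\le3C$.
\end{lemma}
\begin{proof}
Let $X$ be the set of the speaker's inputs that are consistent with the history, including
the new bit. Start with $Y=X$. Choose an inclusion-maximal set $S$ of the speaker's pairs,
disjoint from $F$, such that $\Pr[S\subseteq G_i\mid Y]\ge(2p)^{|S|}$. One exists, since the
empty set satisfies the inequality. Remove from $Y$ the part on which $S\subseteq G_i$, and
repeat until $Y$ is empty. The speaker announces the part containing its input, and the
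corresponding $S$ is added to $F$. Maximality gives~\eqref{eq:spread} for the speaker. The
conditional laws of the other inputs do not change.

Let $X_i$ be the current set of consistent inputs of player $i$, and consider the potential
\[
\log\frac{p^{|F|}}{\Pr[X_1]\Pr[X_2]\Pr[X_3]}.
\]
It starts at zero. It is never negative, since $F\subseteq G$ on all consistent inputs. A bit
raises it by at most $1$ in expectation. An announcement changes it by at most
$\log(1/y)-|S|$, where $y=\Pr[Y\mid X]$ just before the announced part was removed. The
expectation of $\log(1/y)$ is a lower Riemann sum for $\int_0^1\log(1/y)\,dy<2$. Summing over
the bits gives $0\le3C-\E|F|$.
\end{proof}

\begin{lemma}\label{lem:apart}
In the refined protocol, the probability that the final set $F$ has size at most $D$ and
contains two edges of one cluster is at most $2pD^2$.
\end{lemma}
\begin{proof}
Let $F_s$ be the revealed set after announcement $s$. Consider the first $s$ at which some
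cluster has two edges of $F_s$. Among all pairs of distinct edges $e,e'\in F_s$, take a
shortest chain of triangles $T_1,\dots,T_a$ of $G$ in which consecutive triangles share an
edge, $e\in T_1$ and $e'\in T_a$. At least one of $e,e'$ is not in $F_{s-1}$.

By minimality the chain has $2a+1$ distinct edges, and $e$ and $e'$ each lie in only one of
its triangles. No third edge of the chain is in $F_s$. For $a\ge2$, such an edge would give a
shorter chain. For $a=1$, the three edges have different owners, so two of them would
already be in $F_{s-1}$.

Given $e$ and $e'$, there are at most $(2N)^{a-1}$ candidates for such a chain. Indeed, each
triangle after the first is attached to one of two edges, and each triangle is specified by
one further vertex. The last of these vertices is determined by $e'$. Conditionally on the
history through announcement $s$, the inputs are independent and satisfy~\eqref{eq:spread}.
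So some candidate is present with probability at most
\[
\sum_{a\ge1}(2N)^{a-1}(2p)^{2a-1}=\frac{2p}{1-8\gamma^2}\le4p.
\]
The probability in the statement is therefore at most
\[
4p\,\E\sum_s\one[|F_s|\le D]\left(\binom{|F_s|}2-\binom{|F_{s-1}|}2\right)\le2pD^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:interactive}
If $C\le N^{1/4}/\log^3N$, the laws of the transcript under $\mu_0$ and $\mu_1$ are at total
variation distance $o(1)$.
\end{theorem}
\begin{proof}
Take $D=\lfloor N^{1/4}/\log^2N\rfloor$. Refine the protocol, and define goodness using the
final set $F$. Given $G$, the refined transcript and the original one determine each other,
so the densities $f_i$ are unchanged. By Lemma~\ref{lem:refine}, $|F|\le D$ with probability
$1-o(1)$. By Lemmas~\ref{lem:typical} and~\ref{lem:apart} and by~\eqref{eq:sup}, the outcome
is good with probability $1-o(1)$.

Condition on a refined transcript with $|F|\le D$. The pairs $(G_i,f_i)$ are then
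independent and satisfy~\eqref{eq:spread}. We have $\ell^2\eta=o(1)$ and
$\sqrt r\,D\eta=O(1/\log N)$, so Lemma~\ref{lem:disc} applies uniformly over these
transcripts. The remaining transcripts contribute $o(1)$ to the left side
of~\eqref{eq:tv}. Thus the laws of the transcript under $\mu_0$ and $\mu_1$ are both within
$o(1)$ of its law under $\nu$.
\end{proof}

\subsubsection{Simultaneous Communication}

\begin{theorem}\label{thm:sim}
For simultaneous protocols, the conclusion of Theorem~\ref{thm:interactive} holds whenever
$C\le\sqrt N/\log^6N$.
\end{theorem}
\begin{proof}
Here $f_i$ is determined by the input of player $i$. So under $\nu$ the pairs $(G_i,f_i)$
are independent without any conditioning, and~\eqref{eq:spread} holds with $F=\emptyset$.
Take $D=\lfloor\sqrt N/\log^5N\rfloor$, so that $\ell^2\eta=O(1/\log N)$. Both terms on the
right of~\eqref{eq:tv} are $o(1)$, by Lemma~\ref{lem:typical}, inequality~\eqref{eq:sup} and
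Lemma~\ref{lem:disc}.
\end{proof}

\subsection{From Three Players to $k$ Players}

\begin{lemma}\label{lem:k}
Suppose that $N\to\infty$, $3Nrt\le n$ and $6\gamma N^{3/2}rt^2=(1+o(1))nd$. For $k\ge3$ and
$\eps\le\eps_0$, every tester has cost $\Omega(N^{1/4}/\log^3N)$, and every simultaneous
tester has cost $\Omega(k\sqrt N/\log^6N)$.
\end{lemma}
\begin{proof}
Let the tester have cost $c$. Pad the lifted graph to $n$ vertices, give its three shares to
three players, and give the other players no edges. By Corollary~\ref{cor:lift}, the
rejection probabilities under $\mu_1$ and $\mu_0$ differ by at least
$0.9\cdot\frac23-\frac13-o(1)>\frac14$. If we stop the protocol after $20c$ bits, they still
differ by more than $0.1$. Fix the shared randomness so as to preserve this gap, and apply
Theorem~\ref{thm:interactive}.

For a simultaneous tester we choose the three players more carefully. Fix $i$, and consider
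giving \emph{every} player the same lifted share of $G_i$. Condition on the event, of
probability $1-o(1)$, that this share has average degree at most $2d$. The expected lengths
of the $k$ messages then sum to at most $c$. Hence we can choose distinct players
$j_1,j_2,j_3$ such that player $j_i$ sends at most $c/(k-2)\le3c/k$ bits in expectation on
share $i$.

Give the three shares to these players. A message depends only on its sender's input and the
shared randomness, and the law of a share is the same under $\nu,\mu_0,\mu_1$. So truncating
the three messages at $300c/k$ bits changes each rejection probability by at most
$0.03+o(1)$. The other messages depend only on the shared randomness. Fix that randomness
and apply Theorem~\ref{thm:sim}.
\end{proof}

\subsection{Other Degrees}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take
\[
N=\lfloor h^2/\log^5n\rfloor,\qquad t=\Big\lceil\sqrt{nd/(6\gamma N^{3/2}r)}\,\Big\rceil.
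\]
For large $n$ we have $h\ge\log^3n$, so $N\to\infty$. Since $h^3\le nd$ and $r=O(\log^2n)$,
we also have $t\to\infty$. Hence $6\gamma N^{3/2}rt^2=(1+o(1))nd$. Since $h\le n/d$,
\[
(3Nrt)^2=O(\sqrt N\,r\,nd)=O(n^2/\sqrt{\log n}),
\]
so $3Nrt\le n$ for large $n$. Lemma~\ref{lem:k} now gives both bounds.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $k\ge3$ be constant, $\eps\le\eps_0$, and $\log^2n\le\Delta\le\sqrt n$. Testing
triangle-freeness in graphs of maximum degree at most $\Delta$ has unrestricted
communication complexity $\tilde\Theta(\sqrt\Delta)$.
\end{corollary}
\begin{proof}
The birthday step gives the upper bound. For the lower bound, take $t=1$ and
$N=\lfloor\Delta^2/\log^3n\rfloor$. The lifted graph has at most $n$ vertices and, with
probability $1-o(1)$, maximum degree at most $4pN\le\Delta$. Now argue as in the first
paragraph of the proof of Lemma~\ref{lem:k}.
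\end{proof}

\section{Summary}

Table~\ref{tab} compares our results with those of~\cite{FGO}. Together with the
simultaneous protocol of~\cite{FGO}, Theorem~\ref{thm:lower} shows that simultaneous testing
at $d=\Theta(\sqrt n)$ has complexity $\tilde\Theta(k\sqrt n)$ for $k\ge3$ and
$\eps\le\eps_0$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{FGO} & This paper\\\hline
Unrestricted, upper bound & $\tO(k(nd)^{1/4}+k^2)$ & $\tO(\min\{k^2(nd)^{4/17},k(nd)^{1/4}\})$\\\hline
Unrestricted, lower bound & none & $\tOm((nd)^{1/6})$\\\hline
Simultaneous, lower bound & $\Omega((nd)^{1/3}+k(nd)^{1/6})$\ $^*$ & $\tOm(k(nd)^{1/3})$\\\hline
\end{tabular}
\caption{The lower bounds are for $k\ge3$ and $1\le d\le\sqrt n$. The starred entry is for
finding a triangle edge. All other entries are for testing.}
\label{tab}
\end{table}

Two gaps remain. For a constant number $k\ge3$ of interacting players, the optimal exponent
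of $nd$ lies between $1/6$ and $4/17$, and we do not determine it. By
Corollary~\ref{cor:degree}, the birthday protocol is optimal up to logarithmic factors when
the maximum degree is at most $\sqrt n$, so the question concerns graphs with larger
degrees. For simultaneous protocols, the complexity is still open for degrees strictly
between constant and $\sqrt n$, and for degrees above $\sqrt n$. When $d<n^{1/5}$, blowing up
the constant-degree instance of~\cite{FGO} gives a lower bound of $\Omega(\sqrt{n/d})$, which
for constant $k$ is stronger than ours.

\end{document}
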